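\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An exact formula for enumerative invariants in $\CC P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the large degree expansion of the normalized plane curve counts $n_{g,d}$ diverges, and that its Borel sum in suitable directions equals $n_{g,d}$ for every genus $g$ and every degree $d$. This gives a convergent series for $n_{g,d}$.
\end{abstract}

\section{Introduction}

GW-invariants are virtual counts of holomorphic curves in a symplectic manifold (see \cite{RT}). For $\CC P^2$ they are actual counts: the invariant $N_{g,d}$ is the number of irreducible curves of degree $d$ and geometric genus $g$ through $3d-1+g$ general points. We normalize these numbers and form their generating functions:
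$$n_{g,d}=\frac{N_{g,d}}{(3d-1+g)!},\qquad F_g(z)=\sum_{d=1}^\infty n_{g,d}\,e^{dz}.$$
Di Francesco and Itzykson \cite{DI} predicted the growth of $n_{g,d}$ as $d\to\infty$; see also \cite{Zi}. Tian and Wei \cite{TW} for $g=0,1$, and Guo, Tian and Xu \cite{GTX} for $g\ge2$, proved the complete expansion
\begin{equation}\label{exp}
n_{g,d}\,\sim\,e^{-dx_0}\Big(P_g(d)+\sum_{k=0}^\infty a_{g,k}\,d^{-k-1/2}\Big).
\end{equation}
Here $x_0\approx1.98$, $P_0=0$, $P_1=1/(48d)$, and $P_g$ is a polynomial in $\sqrt d$ for $g\ge2$. In genus zero the first nonzero coefficient is $a_{0,3}$.

An asymptotic expansion does not see exponentially small terms, and it says nothing about a fixed $d$. We ask whether $n_{g,d}$ can nevertheless be recovered from \eqref{exp}. Consider the Borel transform
$$B_g(s)=\sum_{k=0}^\infty\frac{a_{g,k}}{\Gamma(k+1/2)}\,s^{k-1/2}.$$
Let $|\phi|<\pi/2$. We call \eqref{exp} \emph{summable in the direction $\phi$} if this series converges for small $s\ne0$ and continues analytically along the ray $\arg s=\phi$ with at most exponential growth. The Borel sum is then
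$$\cS_g^\phi(d)=e^{-dx_0}\Big(P_g(d)+\int_0^{e^{i\phi}\infty}B_g(s)\,e^{-ds}\,ds\Big).$$

The main result removes the error term from \eqref{exp}.

\begin{thm}\label{th1}
There is $\phi_+\in(0,\pi/2)$ with the following property. For every $g\ge0$ and $\phi_+<|\phi|<\pi/2$, the expansion \eqref{exp} is summable in the direction $\phi$, with $B_g$ of polynomial growth, and
$$n_{g,d}\,=\,\cS_g^\phi(d)\qquad\text{for every } d\ge1.$$
\end{thm}

\begin{cor}\label{cor1}
There is $\omega\in\CC$ with $\re\omega>0$ such that for all $g\ge0$ and $d\ge1$,
\begin{equation}\label{fact}
n_{g,d}\,=\,e^{-dx_0}\Big(P_g(d)+\sum_{k=0}^\infty C_{g,k}\,\frac{\Gamma(\omega d)}{\Gamma(\omega d+k+1/2)}\Big),
\end{equation}
and the series converges absolutely. Here $C_{g,k}$ is the linear combination of $a_{g,0},\dots,a_{g,k}$ defined by
$$\sum_{k=0}^\infty\frac{C_{g,k}}{\Gamma(k+1/2)}\,y^{k-1/2}=\omega\,B_g\big(-\omega\log(1-y)\big).$$
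\end{cor}

The $k$-th term of \eqref{fact} is $O(d^{-k-1/2})$, so \eqref{fact} is a convergent rearrangement of the expansions in \cite{TW} and \cite{GTX}. Those papers continue $F_g$ slightly beyond the line $\re z=x_0$. The new ingredient here is a continuation to a whole half-plane on the second sheet at $x_0$. The relation between Borel sums of Taylor coefficients and continuation to a slit plane is developed in general by Costin and Xia \cite{CX}; in our case the slit in the $e^z$-plane is a single logarithmic spiral. The passage from a Borel sum to a factorial series is classical \cite{No}.

The second result shows that a restriction on the direction is necessary, and that there is a sharp threshold.

\begin{thm}\label{th2}
There is $x_1>x_0$ and, for each $g\ge0$, an angle $\phi_g$ with
$$\arctan\frac{\pi}{x_1-x_0}\,\le\,\phi_g\,\le\,\phi_+$$
such that the following hold.
\begin{enumerate}
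\item[(a)] The conclusion of Theorem \ref{th1} holds whenever $\phi_g<|\phi|<\pi/2$.
\item[(b)] If \eqref{exp} is summable in a direction $\phi$ with $|\phi|<\phi_g$, then $n_{g,d}\ne\cS^\phi_g(d)$ for infinitely many $d$.
\item[(c)] The expansion is summable in the direction $0$, and
$$e^{-x_1}\,\le\,\limsup_{d\to\infty}|n_{g,d}-\cS_g^0(d)|^{1/d}\,<\,e^{-x_0}.$$
\end{enumerate}
\end{thm}

\begin{cor}\label{cor2}
For every $g\ge0$,
$$\frac1{|x_1-x_0+\pi i|}\,\le\,\limsup_{k\to\infty}\Big|\frac{a_{g,k}}{k!}\Big|^{1/k}\,<\,\infty .$$
In particular, the series in \eqref{exp} diverges for every $d$.
\end{cor}

The point $x_1+\pi i$ is a second singularity of all the $F_g$. An approximate numerical integration, which is not used in the proofs, gives $x_1\approx4.5$. We expect that $\phi_g$ equals its lower bound, about $51^\circ$, for every $g$, but we have not proved this.

\section{A first order form of the WDVV equation}

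Put
$$D=27+2F_0'-3F_0'',\qquad \sigma_1=27+2F_0'',$$
$$\sigma_2=9D+6F_0-33F_0'+54F_0''+(F_0'')^2 .$$
We take the following facts from \cite{TW}. The WDVV equation and the Eguchi--Hori--Xiong relation, proved in \cite{Pa}, read
\begin{equation}\label{wdvv}
D\,F_0'''=\sigma_2-9D,\qquad 8D\,F_1'=F_0'''+D-27 .
\end{equation}
The series for $F_0,F_0',F_0''$ converge for $\re z\le x_0$, we have $D(x_0)=0$, and $F_0$ continues analytically across the open segment from $x_0$ to $x_0+2\pi i$. Since $27-D=\sum d(3d-2)n_{0,d}e^{dz}$ has positive coefficients,
\begin{equation}\label{nonzero}
D(z)\ne0\qquad\text{for } \re z\le x_0,\quad z\notin x_0+2\pi i\ZZ .
\end{equation}

The change of variables $(F_0,F_0',F_0'')\mapsto(\sigma_1,\sigma_2,D)$ has a polynomial inverse. It turns the WDVV equation into
\begin{equation}\label{sig}
\sigma_1'=\frac{2\sigma_2}D-18,\qquad
\sigma_2'=3D-12\sigma_1+\frac{\sigma_1\sigma_2}D,\qquad
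D'=\sigma_1-\frac{3\sigma_2}D .
\end{equation}
Let $\lambda_1,\lambda_2,\lambda_3$ be the roots, and $\Delta$ the discriminant, of
$$\chi(\lambda)=\lambda^3-\sigma_1\lambda^2+\sigma_2\lambda-D^2 .$$
With $q=e^z$ we have $F_0=q/2+O(q^2)$. Hence $\chi=(\lambda-9)^3-q(\lambda^2-9\lambda-27)+O(q^2)$, and
\begin{equation}\label{roots}
\lambda_i=9-3q^{1/3}+O(q^{2/3}),
\end{equation}
with the three choices of cube root. In terms of the roots, \eqref{sig} says $\lambda_i'=-6+\lambda_i(\lambda_j+\lambda_k)/D$, where $\{i,j,k\}=\{1,2,3\}$. Thus $\Delta'=2\sigma_1\Delta/D$, and $\Delta$ stays nonzero along any continuation on which $D\neq0$.

Now single out the root $\lambda_1=c^2$ and write
$$\chi(\lambda)=(\lambda-c^2)(\lambda^2-2mp\lambda+p^2),\qquad D=cp .$$
Then $\sigma_1=c^2+2mp$ and $\sigma_2=p^2+2mpc^2$, and \eqref{sig} becomes
\begin{equation}\label{sys}
c'=m-\frac3c,\qquad p'=c+m\Big(\frac pc-6\Big),\qquad
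m'=(m^2-1)\Big(\frac6p-\frac1c\Big).
\end{equation}
This system can be solved explicitly on the invariant plane $m=1$. We shall see that on the second sheet our solution stays close to that plane.

With $c$ as the independent variable, \eqref{sys} is regular at points where $c=0$, $p\ne0$ and $m^2\ne1$. We call such a point of a solution a \emph{fold}. Since $dz/dc=c/(mc-3)$, near a fold we have $z=z_*-c^2/6+O(c^3)$. So $c$ and $(z_*-z)^{1/2}$ are equivalent local coordinates.

The following lemma reduces all genera to genus zero. Its proof follows the method of \cite{GTX}. For canonical coordinates on the quantum cohomology of $\CC P^2$ and their behavior at $x_0$, see also \cite{Du,Gu}.

\begin{lem}\label{genus}
Along any path on which $F_0$ continues with $D\ne0$, every $F_g$ continues as well. The quantities $|F_1'|$ and $|F_g|$, $g\ne1$, are bounded by polynomials in $|\sigma_1|$, $|\sigma_2|$, $|D|^{\pm1}$ and $|\Delta|^{-1}$. At a fold, as functions of $c$:
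\begin{enumerate}
\item[(i)] $F_0$ is holomorphic, and $d^3F_0/dz^3$ has a simple pole;
\item[(ii)] $F_1+\frac1{24}\log c$ is holomorphic;
\item[(iii)] for $g\ge2$, $F_g$ has a pole of order exactly $5g-5$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g=0,1$ everything follows from \eqref{wdvv}, because $\sigma_2-9D=p^2+O(c)$ at a fold. Let $g\ge2$.

In the basis $1,H,H^2$ of $H^*(\CC P^2)$, the genus zero potential is
$\frac12(t_0^2t_2+t_0t_1^2)+t_2^{-1}F_0(t_1+3\log t_2)$, and the Euler field is $t_0\partial_0+3\partial_1-t_2\partial_2$. At $t=(0,z,1)$, quantum multiplication by the Euler field has the matrix
$$U=\begin{pmatrix}0&2y&3x\\3&w&2y\\-1&3&0\end{pmatrix},\qquad
\begin{array}{l}x=9F_0''-9F_0'+2F_0,\\ y=3F_0''-F_0',\\ w=F_0''.\end{array}$$
Expanding the determinant gives $\det(\lambda-9-w+U)=\chi(\lambda)$, so the eigenvalues are $u_i=9+w-\lambda_i$. Choose $b_i=\sqrt{\lambda_i}$ with $b_1b_2b_3=D$, and put
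$$h_i=\frac D{\lambda_i}-3,\qquad \ell_i=3h_i-u_i,\qquad
\psi_i=\frac{b_i}{\sqrt{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)}}.$$
The vectors $\epsilon_i=\psi_i(\ell_i+h_iH+H^2)$ form an orthonormal eigenbasis, and $1=\sum\psi_i\epsilon_i$. In this basis the grading operator $\Theta=\mathrm{diag}(-1,0,1)$ has entries $\Theta_{ij}=\psi_i\psi_j(\ell_i-\ell_j)$. These lie in the ring
$$\cR=\CC\big[b_1,b_2,b_3,\ (\lambda_i-\lambda_j)^{\pm1/2}\ (i\ne j)\big].$$
Define matrices $R_k$ by $R_0=I$ and $[R_{k+1},U]=(k+\Theta)R_k$. This equation gives the off-diagonal entries of $R_{k+1}$, and the next one gives its diagonal entries. All of them lie in $\cR$.

We use the Givental--Teleman formula \cite{Gi,Te}, in the form given in \cite{PPZ} and applied to $\CC P^2$ in \cite{GTX}. For $\re z\ll0$, it writes $F_g$ as a finite sum over stable graphs of genus $g$, weighted by $1/|\mathrm{Aut}|$, whose vertices carry labels in $\{1,2,3\}$. Each edge contributes a polynomial in the entries of the $R_k$. A vertex of genus $\gamma$, valence $n$ and label $i$ contributes terms
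$$\frac1{l!}\,\psi_i^{\,2-2\gamma-n-l}\,
\langle\tau_{k_1}\cdots\tau_{k_n}\tau_{j_1}\cdots\tau_{j_l}\rangle_\gamma\;T^i_{j_1}\cdots T^i_{j_l},\qquad j_1,\dots,j_l\ge2 .$$
Here the bracket is an intersection number of cotangent classes on $\overline{\mathcal M}_{\gamma,n+l}$, and $T_j^i=(-1)^j\sum_r(R_{j-1})_{ri}\psi_r$. Hence $F_g\in\cR[D^{-1}]$, which proves the first two assertions.

At a fold take $b_1=c$. Then every element of $\cR$ is holomorphic in $c$, the function $\psi_1$ has a simple zero, and $\psi_2\psi_3\ne0$. For dimension reasons $l\le3\gamma-3+n$, so a vertex contributes a pole of order at most $5\gamma-5+2n$. These bounds are positive, and their sum is $5g-5$ minus the number of edges. A pole of order $5g-5$ can therefore come only from the term
$$\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}\,\psi_1^{\,5-5g}\,(T_2^1)^{3g-3}.$$
The intersection number is positive. At $c=0$ we have $\psi_1\ell_1=\pm3$, so up to sign $T_2^1$ equals $3(\psi_2^2/\lambda_2+\psi_3^2/\lambda_3)=-3/p^2\ne0$.
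\end{proof}

Next we consider real $q\ne0$, that is, $\im z=0$ or $\im z=\pi$. For small $q$ take the real cube root in \eqref{roots} for $\lambda_1$, and take $c>0$. Then $c,p,m$ are real. Put
$$v=3-c,\qquad \kappa=\frac{1-m}{1+m}.$$
From $p=D/c$ and $4p^2(1-m^2)=-(\lambda_2-\lambda_3)^2$ we get, as $q\to0$,
\begin{equation}\label{init}
v\sim\frac{q^{1/3}}2,\qquad p=9+3v+v^2+O(v^3),\qquad 1-m\sim\frac{v^2}6,\qquad\kappa\sim\frac{v^2}{12}.
\end{equation}
Let $\re z$ increase. By \eqref{sys}, the logarithmic derivative of $p^2(1-m^2)$ is $2c/p>0$. So, as long as $c>0$, the solution persists, $|m|<1$, and $p$ is bounded away from zero.

Suppose $c\le3$ at some time. Then $c'=m-3/c<0$ afterwards, and $c$ reaches $0$ in finite time. The equation $dp/dc=(c^2+m(p-6c))/(mc-3)$ shows that $p$ stays bounded, so $1-m^2$ stays away from zero. We conclude:
\begin{equation}\label{ends}
\text{once $c\le3$, the real solution runs into a fold.}
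\end{equation}
For $q>0$ this applies from the start. The fold is the first real zero of $D$, which is $x_0$.

\begin{lem}\label{real}
At the fold $x_0$ we have $0<1-m\le0.0061$ and $p=9(2+A)$ with $0.85\le A\le1$.
\end{lem}

\begin{proof}
Use $v\in(0,3)$ as the variable, and define $\beta$ and $M>0$ by
$$p=9+(3-\beta)v+v^2,\qquad m=1-Mv^2 .$$
Then $M\le2\kappa/v^2$. By \eqref{init}, $\beta\to0$ and $2\kappa/v^2\to1/6$ as $v\to0$. The system \eqref{sys} gives
\begin{equation}\label{vsys}
\frac{d\beta}{dv}=\frac{M(12v-v^2-3\beta)}{1+Mvc},\qquad
\frac d{dv}\log\frac\kappa{v^2}=-\frac{h+2Mc}{1+Mvc},
\end{equation}
where $h=4(6+v-\beta)/p$. Since $\beta$ increases wherever $\beta\le0$, we have $\beta\ge0$. Hence $d\beta/dv\le12vM$, and $\beta<v$ for small $v$.

Consider the largest initial interval on which $\beta<v$. The identity
$$(6+v-\beta)(3+v)-2p=(3-v)(v-\beta)$$
gives $h\ge8/(3+v)$ there. So $\kappa/v^2$ decreases, and
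$$\frac d{dv}\log\frac{\kappa\,(3+v)^8}{v^2}\le\frac{6M(3-v)(v-1)}{(3+v)(1+Mvc)} .$$
The right side is nonpositive for $v\le1$. Hence $M\le\frac16(3/4)^8<0.017$ for $v\ge1$, and the integral of the right side from $1$ onwards is at most $0.017\cdot\frac32\cdot\frac43=0.034$. Therefore
$$M\le0.173\,(1+v/3)^{-8},\qquad \frac{d\beta}{dv}\le2.08\,v\,(1+v/3)^{-8}<0.8 .$$
Thus the interval is all of $(0,3)$. At $v=3$ we obtain $1-m\le9\cdot0.173/256<0.0061$ and
$$\beta\le2.08\int_0^\infty v(1+v/3)^{-8}\,dv=2.08\cdot\frac3{14}<0.45 .$$
Take $A=1-\beta/3$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We follow the solution through the fold $x_0$ in the variable $\xi=3/v$. Define $A(\xi)$ and $L(\xi)$ by
\begin{equation}\label{xi}
c=3-\frac3\xi,\qquad p=\frac{9\,\Pi}{\xi^2},\quad \Pi=1+A\xi+\xi^2,\qquad m=1-L\xi^2 ,
\end{equation}
and put $Q=1-L\xi^2(1-\xi)$. Then \eqref{sys} becomes
\begin{align}
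\frac{dA}{d\xi}&=-\frac LQ\,\big(1-4\xi+(1-A)\xi^2\big),\label{eqA}\\
\frac{d\log L}{d\xi}&=\frac{4(1-\xi)}\Pi+\frac LQ\,\xi(1-2\xi)\Big(1+\frac{2\xi(1-\xi)}\Pi\Big),\label{eqL}\\
\frac{dz}{d\xi}&=\frac{3(1-\xi)}{\xi^2Q}=\frac{3(1-\xi)}{\xi^2}+\frac{3L}Q(1-\xi)^2 .\label{eqz}
\end{align}
The fold is at $\xi=1$, where $0.85\le A\le1$ and $0<L\le0.0061$ by Lemma \ref{real}. The first two equations are regular at $\xi=0$, where $z=\infty$.

\begin{lem}\label{disc}
The functions $A$ and $L$ are holomorphic on the closed disc
$$G=\{\xi:\ |\xi-1/5|\le4/5\}.$$
On $G$ we have $\Pi\,Q\ne0$ and $|L/Q|\le0.04$.
\end{lem}

\begin{proof}
We first go from $1$ to the center of $G$, and then outwards along the radii.

\emph{Step 1: the segment $[1/5,1]$.} Move to the left from $\xi=1$. As long as $L\le0.0062$ and $0.84\le A\le1.01$, we have $L/Q\le0.0063$ and $\Pi\ge1.2$. The first term in \eqref{eqL} is then nonnegative, and the second has modulus at most $0.009$. So $L\le0.0061e^{0.008}<0.0062$. By \eqref{eqA}, the total variation of $A$ is at most
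$$0.0063\int_{1/5}^1\big(|1-4\xi|+0.16\,\xi^2\big)\,d\xi<0.008 .$$
Hence the assumed bounds hold on the whole segment. Put
$$A_*=A(1/5)\in[0.84,1.01],\qquad \Pi_*=1+A_*\xi+\xi^2,\qquad J(\xi)=\int_1^\xi\frac{4(1-\eta)}{\Pi_*(\eta)}\,d\eta .$$
On the segment, $|d\log L/d\xi-J'|\le0.008/1.44+0.009<0.02$. Therefore
\begin{equation}\label{center}
L(1/5)\le0.0061\,e^{0.02+J(1/5)} .
\end{equation}

\emph{Step 2: bounds for $\Pi_*$ and $J$ on $G$.} Write $x=\re\xi$ and $t=|\xi-1/5|$. The disc is given by $|\xi|^2\le0.6+0.4x$. On its boundary $|1-\xi|^2=1.6(1-x)$ and $|1-2\xi|^2=3.4-2.4x$. By the maximum principle,
$$|\xi|\le1,\qquad|\xi(1-\xi)|\le1,\qquad|\xi(1-2\xi)|\le1.5\qquad\text{on } G .$$
Put $w=\xi-1/5$ and factor $\Pi_*=(w-\varrho)(w-\bar\varrho)$. Then $|\varrho|^2=1.04+0.2A_*$ and $(\im\varrho)^2=1-A_*^2/4$. The number $Z=(w-\varrho)(\bar w-\varrho)$ has modulus $|\Pi_*|$. Taking the imaginary parts of $Z/\varrho$ and of $Z$ gives
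\begin{align}
|\Pi_*|&\ge\frac{|\im\varrho|}{|\varrho|}\,(|\varrho|^2-t^2)\ge0.77\,(1.2-t^2),\label{pi1}\\
|\Pi_*|&\ge\sqrt{4-A_*^2}\;(x+A_*/2).\label{pi2}
\end{align}
Write $A_*=2\cos\gamma$ with $0<\gamma<\pi$, and put
$$Y=\frac{2+A_*}{|\Pi_*|},\qquad W=\frac{e^{i\gamma}+\xi}{1+e^{i\gamma}\xi}.$$
Integration by partial fractions gives $\re J=2\log Y-(2+A_*)\arg W/\sin\gamma$. Here $0\le\arg W\le\pi$, so
$$\arg W\ge\sin(\arg W)=\frac{(1-|\xi|^2)\sin\gamma}{|\Pi_*|}.$$
Thus $\re J\le2\log Y-(1-|\xi|^2)Y$. By \eqref{pi2}, $(x+A_*/2)Y\le1.75$, whence
$$(1-|\xi|^2)Y\ge0.4\,(1-x)Y\ge0.568\,Y-0.7 .$$
It follows that
\begin{equation}\label{J}
|e^{J}|\le\max_{Y>0}\,Y^2e^{0.7-0.568Y}<3.4\qquad\text{on } G .
\end{equation}

\emph{Step 3: the radii.} Move outwards along a radius of $G$ as long as
\begin{equation}\label{boot}
|L|\le1/26,\qquad|A-A_*|\le0.067 .
\end{equation}
Then $|Q|\ge25/26$ and $|L/Q|\le0.04$, and \eqref{pi1} gives $|\Pi|\ge0.65\,(1.2-t^2)$. By \eqref{eqA}, $|dA/d\xi|\le0.04\,(4t+0.43)$, so
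$$|A-A_*|\le0.082\,t<0.066 .$$
Now \eqref{eqL} gives
$$\Big|\frac{d\log L}{d\xi}-J'\Big|\le\frac{4\cdot0.082\,t}{0.77\cdot0.65\,(1.2-t^2)^2}+0.06\Big(1+\frac2{0.65\,(1.2-t^2)}\Big).$$
The integrals of the two terms over $0\le t\le0.8$ are less than $0.313$ and $0.205$. With \eqref{center} and \eqref{J} we obtain
$$|L|\le0.0061\cdot3.4\cdot e^{0.54}<0.036<1/26 .$$
Both inequalities in \eqref{boot} thus remain strict, and the solution continues to the end of every radius.
\end{proof}

Let $K=\{\im z<0\}\cup(x_0,\infty)$.

\begin{lem}\label{sheet}
Continue $F_g$ from $\{\re z<x_0\}$ clockwise around $x_0$, passing above $x_0$. The resulting branch extends holomorphically to a neighborhood of $K$, and it grows at most polynomially as $z\to\infty$ in $K$.
\end{lem}

\begin{proof}
Let $G^-$ be the open lower half of $G$. By \eqref{eqz}, on $G^-$,
$$z(\xi)=x_0+3\Big(1-\frac1\xi-\log\xi\Big)+E(\xi).$$
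Here $E$ is holomorphic on $G$ and real on the real axis, and $|E'|\le0.12\,|1-\xi|^2$. Integrating vertically from the real axis gives
\begin{equation}\label{E}
|\im E|\le0.12\,|1-\xi|^2\,|\im\xi| .
\end{equation}

We claim that no boundary point of $G^-$ is mapped into $K$. On $(0,1]$, $z$ is real and increasing, so $z\le x_0$. On $[-3/5,0)$ we have $\im z=3\pi$. As $\xi\to0$ we have $z\sim-3/\xi\to\infty$. On the circular arc write $\xi=\rho e^{-i\theta}$ with $0<\theta<\pi$. The equation of the circle gives
$$|1-\xi|^2=4(1-\rho^2)\le8(1-\rho),\qquad
3\rho-2-\cos\theta=\frac{(1-\rho)(3-\rho)}{2\rho}\ge1-\rho .$$
By the elementary inequality $\theta\ge3\sin\theta/(2+\cos\theta)$,
$$\im(z-E)=3\Big(\theta-\frac{\sin\theta}\rho\Big)\ge(1-\rho)\sin\theta\ge\frac18\,|1-\xi|^2\,|\im\xi| .$$
Together with \eqref{E}, this gives $\im z>0$ on the arc and proves the claim.

So compact subsets of $K$ have compact preimages in $G^-$. Also $dz/d\xi\ne0$ on $G^-$. Hence $z^{-1}(K)\to K$ is a covering of a simply connected set. The branch of the inverse that we are continuing is
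$$\xi=1+\sqrt{2/3}\,(x_0-z)^{1/2}+\cdots .$$
It lies in $G^-$ when $z$ reaches $(x_0,\infty)$ from above near $x_0$. Therefore it extends holomorphically to a neighborhood of $K$, with values in $G^-$.

By \eqref{xi} and Lemma \ref{disc}, this continues $F_0$, with $D=cp\ne0$. The functions $\sigma_1$, $\sigma_2$, $D^{\pm1}$ and $\Delta^{-1}$ are meromorphic at $\xi=0$, and $\xi\sim-3/z$ as $z\to\infty$ in $K$. Lemma \ref{genus} now gives the assertion for every $g$.
\end{proof}

We turn to the theorem itself. For $0<\phi<\pi/2$, let $\cT_\phi$ be the open triangle with vertices
$$x_0,\qquad x_0+2\pi i,\qquad x_0+2\pi\cot\phi .$$
Define $\phi_g$ as the infimum of those $\phi$ for which $F_g$ continues holomorphically to $\cT_\phi$ across its vertical side. The function $D$ is nonzero on the interior of that side by \eqref{nonzero}. It is also nonzero on punctured neighborhoods of the two endpoints, which are folds. By compactness there is $\phi_+<\pi/2$ such that $F_0$ continues to $\cT_{\phi_+}$ with $D\ne0$. Lemma \ref{genus} then gives $\phi_g\le\phi_+$ for all $g$.

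We prove the conclusion of Theorem \ref{th1} in every direction $-\phi$ with $\phi_g<\phi<\pi/2$. The direction $+\phi$ follows by complex conjugation. This will also prove Theorem \ref{th2}(a).

Put $f=F_g$ if $g\ne1$, and $f=F_1+\frac1{48}\log(1-e^{z-x_0})$ if $g=1$. In the second case this subtracts $e^{-dx_0}P_1(d)$ from $n_{1,d}$. Write $f=\sum f_d\,e^{dz}$. By Lemma \ref{genus}, there is an expansion with real coefficients
\begin{equation}\label{puiseux}
f(x_0+s)=\sum_{j\ge j_0}\alpha_j\,(-s)^{j/2},\qquad0<|s|<r_0 ,
\end{equation}
where $r_0$ does not depend on $g$. By periodicity the same expansion holds at $x_0+2\pi i$.

Take $\phi_g<\phi'<\phi$. The continuation of $f$ to $\cT_{\phi'}$ agrees near $x_0$ with the one given by Lemma \ref{sheet}. Hence the two agree along the horizontal side of the triangle. So $f$ extends through $\cT_{\phi'}$ to the quadrant $\{\re z>x_0,\ \im z<0\}$. In particular, $f$ is holomorphic and of polynomial growth on the slanted half-strip
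$$\{x_0+i\theta+te^{-i\phi}:\ 0\le\theta\le2\pi,\ t\ge0\},$$
away from its two corners.

Let $\Phi(s)=\sum_{j\le-2}\alpha_j(-s)^{j/2}$, and let $\Phi_\pm$ be its branches with $\arg(-s)=\arg s\pm\pi$. For $-\pi/2<\arg s<-\phi_g$ define $B(s)$ by
\begin{equation}\label{jump}
2\pi i\,B(s)=\big(f(x_0+s)-\Phi_-(s)\big)-\big(f(x_0+2\pi i+s)-\Phi_+(s)\big).
\end{equation}
This function is holomorphic, and it has polynomial growth at infinity in closed subsectors. The two values of $f$ in \eqref{jump} correspond to $\arg(-s)=\arg s-\pi$ and $\arg(-s)=\arg s+\pi$ in \eqref{puiseux}. Hence
\begin{equation}\label{Bseries}
B(s)=\frac1\pi\sum_{k=0}^\infty(-1)^k\alpha_{2k-1}\,s^{k-1/2},\qquad|s|<r_0 .
\end{equation}

Let $d\ge1$. For small $\varepsilon>0$,
$$f_d=\frac1{2\pi i}\int_{x_0-\varepsilon}^{x_0-\varepsilon+2\pi i}f(z)\,e^{-dz}\,dz .$$
We deform the path as follows. It turns clockwise around $x_0$ and runs to infinity along the lower edge of the half-strip. It returns along the upper edge and turns clockwise around $x_0+2\pi i$. Nothing is contributed at infinity, because $d\cos\phi>0$.

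After the upper part is translated by $-2\pi i$, the two parts form a clockwise Hankel contour around the ray $\arg s=-\phi$, where $s=z-x_0$. We integrate the finitely many terms of $\Phi$ by Hankel's formula. The rest of $f$ is $O(|s|^{-1/2})$ at $s=0$, so for it we may let $\varepsilon\to0$. The result is
$$e^{dx_0}f_d=\sum_{j\le-2}\frac{\alpha_j}{\Gamma(-j/2)}\,d^{-j/2-1}+\int_0^{e^{-i\phi}\infty}B(s)\,e^{-ds}\,ds .$$
Apply Watson's lemma to the integral, using \eqref{Bseries}, and compare with \eqref{exp}. By uniqueness of asymptotic expansions, $B=B_g$, and the finite sum is $P_g(d)$ for $g\ge2$. The sum is empty for $g=0,1$. Thus $n_{g,d}=\cS_g^{-\phi}(d)$, and Theorem \ref{th1} is proved.

\begin{proof}[Proof of Corollary \ref{cor1}]
Fix $\phi\in(\phi_+,\pi/2)$ and a closed sector $\Sigma$ centered on $\arg s=-\phi$ and contained in $-\pi/2<\arg s<-\phi_+$. The function $s^{1/2}B_g(s)$ is holomorphic on $\{|s|\le r_0/2\}\cup\Sigma$. It has polynomial growth there, and by Cauchy's estimate so does its derivative.

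For $|y|<1$, the number $-\log(1-y)$ has real part greater than $-\log2$ and imaginary part in $(-\pi/2,\pi/2)$. So for $\omega=\delta e^{-i\phi}$, with $\delta>0$ small and independent of $g$, the point $s=-\omega\log(1-y)$ lies in the above set. Consequently
$$h(y)=\omega\,y^{1/2}B_g\big(-\omega\log(1-y)\big)=\sum_{k\ge0}h_ky^k$$
is holomorphic for $|y|<1$, and $|h'(y)|\le C|1-y|^{-1}(1+|\log(1-y)|)^C$ for some $C=C(g)$. Cauchy's formula for $h'$ on $|y|=1-1/k$ gives $h_k=O(k^{-1}\log^{C+1}k)$. Now
$$\int_0^{e^{-i\phi}\infty}B_g(s)e^{-ds}\,ds=\int_0^1\sum_{k\ge0}h_k\,y^{k-1/2}(1-y)^{\omega d-1}\,dy .$$
The integral of the modulus of the $k$-th term is $O(k^{-1-d\re\omega}\log^{C+1}k)$, which is summable. Termwise integration by the beta integral gives \eqref{fact}.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Part (a) was proved in the last section. The other parts rest on a second singularity.

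\begin{lem}\label{second}
The continuation of $F_0$ along the line $\im z=\pi$ runs into a fold at a point $x_1+\pi i$ with $x_1>x_0$. Every $F_g$ is singular there.
\end{lem}

\begin{proof}
Write $z=r+\pi i$ and $u=c-3$. By \eqref{init}, $u>0$ for $r\ll0$. In view of \eqref{ends}, \eqref{nonzero} and Lemma \ref{genus}, it is enough to show that $u$ vanishes somewhere. Suppose instead that $u>0$ for all real $r$.

Put $S=p/(1+\kappa)$. Define an increasing variable $V>0$ by
$$dr=c\,(1+\kappa)\,\frac{dV}V ,$$
normalized so that $u/V\to1$ as $r\to-\infty$. This is possible by \eqref{init}, which also gives $(S-9)/V\to-3$ and $\kappa/V^2\to1/12$. The system \eqref{sys} becomes
$$\frac d{dV}\,\frac uV=-\frac{\kappa(6+u)}{V^2},\qquad
\frac d{dV}\,\frac{S-9}V=\frac{u^2+\kappa S}{V^2},\qquad
V\frac{d\kappa}{dV}=2\kappa\Big(\frac{6c}S-1-\kappa\Big).$$
Since $u>0$, the first equation gives
\begin{equation}\label{mass}
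\int\frac\kappa{V^2}\,dV\le\frac16 ,
\end{equation}
where the integral is over the whole range of $V$.

Consider the largest initial interval on which $S<9$. There $6c/S>2$, so $V^2(1/\kappa-1)$ decreases from its initial value $12$. Hence $\kappa\ge V^2/(12+V^2)$, and
$$0<\frac uV\le1-\sqrt3\,\arctan\frac V{\sqrt{12}} .$$
The right side is convex, equals $1$ at $V=0$, and is negative at $V=3$. So $V<3$ and $u/V\le1-V/3$. The second equation and \eqref{mass} now give
$$\frac{S-9}V\le-3+\int_0^3\Big(1-\frac V3\Big)^2dV+\frac96=-\frac12 .$$
Thus $S<9$ for all $r$, and so $V<3$ and $c<6$ for all $r$. By \eqref{mass}, $c(1+\kappa)/V$ is then integrable up to the upper end of the range of $V$. This says that $r$ is bounded above, which is a contradiction.
\end{proof}

If $\tan\phi<\pi/(x_1-x_0)$, then $\cT_\phi$ contains the segment $(x_0,x_1]+\pi i$. So Lemma \ref{second} gives the stated lower bound for $\phi_g$.

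Suppose now that \eqref{exp} is summable in the direction $-\phi$, where $0\le\phi<\pi/2$. For large $d_0$ and $\re z<x_0$, summing a geometric series gives
\begin{equation}\label{gen}
\sum_{d\ge d_0}\cS_g^{-\phi}(d)\,e^{dz}=\sum_{d\ge d_0}P_g(d)\,e^{d(z-x_0)}
+\int_0^{e^{-i\phi}\infty}B_g(s)\,\frac{e^{d_0(z-x_0-s)}}{1-e^{z-x_0-s}}\,ds .
\end{equation}
Up to an entire function, the sum on the right is a finite combination of polylogarithms of $e^{z-x_0}$. It therefore continues to the strip $0<\im z<2\pi$. The integral is holomorphic off the rays $x_0+2\pi ik+e^{-i\phi}[0,\infty)$, $k\in\ZZ$. Hence \eqref{gen} continues to $\cT_\phi$ if $\phi>0$, and to the whole strip if $\phi=0$.

If $n_{g,d}=\cS_g^{-\phi}(d)$ for all large $d$, then $F_g$ has the same continuation, and so $\phi\ge\phi_g$. Together with complex conjugation, this proves (b).

For (c), the expansions \eqref{puiseux} and \eqref{Bseries} give, for small $s>0$,
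$$B_g(s)=\frac1\pi\,\im\big(f(x_0+s)-\Phi_-(s)\big),$$
where $f$ is the branch of Lemma \ref{sheet}. By that lemma the right side is real analytic on $(0,\infty)$ and has polynomial growth. So \eqref{exp} is summable in the direction $0$.

Fix $\phi\in(\phi_+,\pi/2)$. Rotating the part of the path inside $|s|\le r_0/2$ from the direction $0$ to the direction $-\phi$ shows that
$$n_{g,d}-\cS^0_g(d)=\cS_g^{-\phi}(d)-\cS_g^0(d)=O\big(e^{-d(x_0+\frac12r_0\cos\phi)}\big).$$
This is the upper bound in (c). If the lower bound failed, the series $\sum(n_{g,d}-\cS^0_g(d))e^{dz}$ would converge on a half-plane containing $x_1+\pi i$ in its interior. By \eqref{gen} with $\phi=0$, the function $F_g$ would then be holomorphic at $x_1+\pi i$, contrary to Lemma \ref{second}. This completes the proof of Theorem \ref{th2}.

\begin{proof}[Proof of Corollary \ref{cor2}]
The upper limit in question is $1/R$, where $R$ is the radius of convergence of $s^{1/2}B_g(s)$. By \eqref{Bseries}, $R>0$. Solve \eqref{jump} for $f(x_0+2\pi i+s)$. By Lemma \ref{sheet}, this function then continues to the quarter disc $|s|<R$, $-\pi/2<\arg s<0$. If $R>|x_1-x_0+\pi i|$, the quarter disc contains the segment $(0,x_1-x_0]-\pi i$, which contradicts Lemma \ref{second}.
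\end{proof}

\end{document}
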